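\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\begin{trivlist} \item[]{\bf Proof.}}
{\par\hfill $\square$\end{trivlist}}

\newcommand{\dist}{{\rm dist}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\Ltwo}{{{\rm L}^2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dbar}{\overline\partial}
\renewcommand{\d}{{\rm d}}

\title{Exponential mixing for meromorphic maps\\ by lifting random paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dinh and Sibony proved exponential mixing and the central limit theorem for
the equilibrium measure of a meromorphic map with large topological degree on a
compact K\"ahler manifold. We give a short proof, with the same rate and for
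all their observables. The measure is built by lifting finitely many random
paths, and mixing follows from the independence of the letters of a random word.
\end{abstract}

\section{Introduction}

Throughout, $f$ is a dominating meromorphic self-map of a connected compact
K\"ahler manifold $(X,\omega)$, with $\dim X=k$ and $\int\omega^k=1$. Write
$d_t$ for its topological degree and set
$$\delta_n:=\int f^{n*}(\omega^{k-1})\wedge\omega,\qquad
d_{k-1}:=\lim\delta_n^{1/n},\qquad r_n:=\delta_n^{1/2}d_t^{-n/2}.$$
Our standing hypothesis is $d_t>d_{k-1}$, so $r_n$ tends to $0$ exponentially
fast. The measures $d_t^{-n}f^{n*}(\omega^k)$ are then known to converge to the
equilibrium measure $\mu$ of $f$, which is invariant and vanishes on pluripolar
sets \cite{Guedj,DSvalues}. We will recover these facts on the way to the
following theorem of Dinh and Sibony \cite{DS}.

\medskip\noindent
{\it Given $\epsilon>0$, one can find $A_\epsilon>0$ such that, for
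$\varphi$ Lipschitz, $\psi\in{\rm L}^\infty(\mu)$ and $n\geq0$,
$$|\langle\mu,(\psi\circ f^n)\varphi\rangle-\langle\mu,\psi\rangle
\langle\mu,\varphi\rangle|\leq A_\epsilon\|\psi\|_\infty\|\varphi\|_\Lip
(d_{k-1}+\epsilon)^{n/2}d_t^{-n/2}.$$
The central limit theorem holds for each real Lipschitz function of
$\mu$-mean zero which is not a coboundary.}

\medskip
We prove it in its strongest form \cite[Theorem 6.1, Corollary 6.2]{DS}, where
the rate is $r_n$ and $\varphi$ ranges over a space $W^{1,2}_{**}$ of Sobolev
functions. The proof gives a little more: $\|\psi\|_\infty$ can be replaced by
$\|\psi\|_{\Ltwo(\mu)}$, and $\varphi$ need not be bounded in the central limit
theorem (Theorem \ref{mixing} and Corollary \ref{clt}).

The earlier proofs study the Perron-Frobenius operator on a space of singular
functions. This is a Sobolev-type space in \cite{DS} and in Vu's extension to
non-K\"ahler manifolds \cite{Vu}. One can also use differences of
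quasi-plurisubharmonic functions and reach Lipschitz observables by
interpolation, see \cite{DSvalues,DSsurvey}. In both cases one has to bound the
operator on the space, and then to bound the ${\rm L}^1(\mu)$ norm of the
singular functions that it produces.

Neither step occurs here. We construct a random point $x$ of law $\mu$ from an
infinite random word. The first $n$ letters determine a point $x_n$ at
mean-square distance $O(r_n)$ from $x$, and the remaining letters determine
$f^n(x)$. So $\varphi(x)$ is within $O(r_n)$ of a variable independent of
$\psi(f^n(x))$, which is the mixing estimate.

The construction is the geometric coding tree, used by Przytycki, Urba\'nski
and Zdunik in dimension one \cite{Przytycki,PUZ} and by Dupont for holomorphic
endomorphisms of $\mathbb P^k$ \cite{Dupont,Dupont2}. Deducing statistical
properties from such a coding is also classical, see \cite{Ibragimov,Dupont}.
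The difficulty is to control the branches of the tree. Dupont does so with a
quantitative Briend-Duval theorem on inverse branches along complex lines,
and obtains a smaller exponent. Our contribution is to build the tree on
{\it random} paths. Fubini's theorem then gives the rate $r_n$ directly, for
meromorphic maps on any $X$, with no estimate near the critical values. This
averaging is a form of the length-area method, compare \cite{Fuglede,Semmes}.
The Dirichlet integral that it produces is the one which governs the proof in
\cite{DS}.

Section 2 states Gordin's theorem and Section 3 describes the observables.
Random paths are treated in Section 4, the tree in Section 5, and the theorem
is deduced in Section 6. A reader who wants only the Lipschitz statement, and
grants that $\mu$ vanishes on analytic sets, can omit Lemmas \ref{mass},
\ref{polar} and \ref{wpc}.

\medskip\noindent
{\bf Notations.} Functions are real and Borel. We write $\E$ for the
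expectation and $\|\xi\|_2:=(\E\xi^2)^{1/2}$. The letter $c$ denotes positive
constants which depend neither on $n$ nor on the functions and currents
under consideration.

Images and preimages under $f$ are defined by means of its graph. Let $I$ be
the indeterminacy set. Fix a proper analytic set $Z_1\supset f(I)$ such that
$f$ is an unramified covering over $X\setminus Z_1$. Put $Z_0:=\emptyset$,
$Z_{n+1}:=Z_1\cup f(Z_n)$ and $V_n:=f^{-n}(X\setminus Z_n)$. The $Z_n$ form an
increasing sequence of proper analytic sets, $V_n$ is Zariski open, and
$f^n:V_n\to X\setminus Z_n$ is a holomorphic unramified covering of degree
$d_t^n$. Both $V_{n+1}$ and $f(V_{n+1})$ lie in $V_n$. The mass of a positive
$(p,p)$-current $S$ is $\|S\|:=\langle S,\omega^{k-p}\rangle$. The currents
$f^{n*}(\omega^{k-1})$ and $(f^n)_*\omega$, defined by integration on the graph
of $f^n$, are positive, closed and of mass $\delta_n$.

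\section{Gordin's theorem}

Suppose that $\mu$ is an ergodic invariant probability measure, and let
$\Lambda$ be the adjoint of the isometry $\psi\mapsto\psi\circ f$ of
$\Ltwo(\mu)$. A function $\varphi$ satisfies the {\it central limit theorem}
(CLT) if $n^{-1/2}\sum_{j<n}\varphi\circ f^j$ converges in law, under $\mu$, to
a centered Gaussian variable of variance $\sigma^2>0$. As in \cite{DS}, the CLT
will come from a standard criterion \cite{Gordin,Liverani}.

\begin{theorem}[Gordin]\label{gordin}
Let $\varphi\in\Ltwo(\mu)$ have mean zero and satisfy
$\sum_n\|\Lambda^n\varphi\|_{\Ltwo(\mu)}<\infty$. Then either
$\varphi=h\circ f-h$ almost everywhere for some $h\in\Ltwo(\mu)$, or $\varphi$
satisfies the CLT with
$\sigma^2=\langle\mu,\varphi^2\rangle+2\sum_{n\geq1}
\langle\mu,(\varphi\circ f^n)\varphi\rangle$.
\end{theorem}

\section{Test functions}

The following definitions are those of \cite{DS}. Let $W^{1,2}$ be the usual
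Sobolev space of $X$. The space $W^{1,2}_*$ consists of the $\varphi\in W^{1,2}$
such that $i\partial\varphi\wedge\dbar\varphi\leq\Theta$ for some positive closed
$(1,1)$-current $\Theta$. One sets $m(\varphi):=\int\varphi\,\omega^k$ and
$$\|\varphi\|_*:=|m(\varphi)|+\inf_\Theta\|\Theta\|^{1/2}.$$
For $\varphi$ Lipschitz we may take $\Theta=c\|\varphi\|_\Lip^2\,\omega$, so
$\|\varphi-m(\varphi)\|_*\leq c\|\varphi\|_\Lip$.

A sequence is said to converge in $W^{1,2}_*$ if it is bounded for $\|\cdot\|_*$
and converges as distributions. A positive measure is {\it WPC} if it agrees on
smooth functions with a bounded linear form on $W^{1,2}_*$ which is continuous
for this convergence. Finally, $W^{1,2}_{**}$ consists of the functions in
$W^{1,2}_*$ that are continuous outside some compact set which is negligible
for all WPC measures. It contains the Lipschitz functions.

\begin{lemma}\label{mass}
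We have $\sum_{m\geq n}r_m\leq c\,r_n$ and, for $\varphi\in W^{1,2}_*$,
\begin{equation}\label{energy}
\int_{V_n}i\partial\varphi\wedge\dbar\varphi\wedge f^{n*}(\omega^{k-1})
\leq c\|\varphi\|_*^2\,\delta_n .
\end{equation}
\end{lemma}
\begin{proof}
Put $S:=f^{n*}(\omega^{k-1})$ and let $\Theta$ be a positive closed
$(1,1)$-current of mass $1$. The classes of such currents form a bounded set.
So the $\partial\dbar$-lemma gives $\Theta\leq c\omega+i\partial\dbar u$ with $u$
quasi-plurisubharmonic (q.p.s.h.). As $u_j:=\max(u,-j)$ is bounded and
$c\omega+i\partial\dbar u_j\geq0$, the product
$$(c\omega+i\partial\dbar u_j)\wedge S:=c\omega\wedge S+i\partial\dbar(u_jS)$$
is a positive measure \cite[III.3]{Demailly}. Its mass is $c\delta_n$ by Stokes'
formula. Letting $j\to\infty$ on the open set $V_n$, where $S$ is smooth, we get
$\int_{V_n}\Theta\wedge S\leq c\delta_n$. This implies (\ref{energy}).

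Applied to $\Theta=\delta_m^{-1}(f^m)_*\omega$, the same inequality gives
$$\delta_{n+m}=\int_{V_{n+m}}\omega\wedge f^{m*}S
\leq\int_{V_n}(f^m)_*\omega\wedge S\leq c\,\delta_n\delta_m.$$
Hence $r_{n+m}\leq c\,r_nr_m$, and we sum over $m$.
\end{proof}

A set is {\it pluripolar} if some q.p.s.h. function equals $-\infty$ on it.
Proper analytic sets are pluripolar \cite[Lemma 2.1]{DemaillyPaun}. To deal with
these sets we use the same function as \cite{DS}.

\begin{lemma}\label{polar}
If $Y$ is pluripolar, $W^{1,2}_*$ contains a lower semi-continuous function
$u:X\to[0,+\infty]$ which is infinite on $Y$.
\end{lemma}
\begin{proof}
Take $v\leq-1$ q.p.s.h., with $i\partial\dbar v\geq-\omega$ and $v=-\infty$ on $Y$,
and put $u:=\log(-v)$. For smooth $v$ we would have
$$i\partial u\wedge\dbar u=v^{-1}i\partial\dbar v-i\partial\dbar u
\leq\omega-i\partial\dbar u.$$
In a chart, apply this to the convolutions of $v$ and $\omega$ with an
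approximate identity. The corresponding functions $u_\epsilon$ tend to $u$ in
${\rm L}^2_{\rm loc}$, and the inequality bounds $\d u_\epsilon$ in
${\rm L}^2_{\rm loc}$. So $u\in W^{1,2}$, and by weak lower semi-continuity
$i\partial u\wedge\dbar u$ is dominated by the closed current
$\omega-i\partial\dbar u$.
\end{proof}

\section{Random paths}

A random point of $X$ has {\it bounded density} if its law is at most a
constant times $\omega^k$. A random path $\gamma:[0,1]\to X$ is
{\it admissible} if, for some constant $L$, it is $L$-Lipschitz and the law of
$\gamma(t)$ is at most $L\omega^k$ for every $t$. We enlarge the probability
space whenever new independent variables are needed.

\begin{lemma}\label{join}
Two random points $p,q$ with bounded densities, independent or not, can be
joined by an admissible path.
\end{lemma}
\begin{proof}
Cover $X$ by coordinate balls $B_1,\ldots,B_N$, relatively compact in their
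charts and listed with repetitions so that $B_j$ meets $B_{j+1}$. Put
$B_{N+1}:=B_N$. Choose $b_j$ uniformly in $B_j\cap B_{j+1}$ for $1\leq j\leq N$,
independently of each other and of $(p,q)$. Let $l$ be the first index with
$p\in B_l$. Wait at $p$ until time $l-1$, then follow the straight segments
$$[p,b_l]\subset B_l,\quad[b_l,b_{l+1}]\subset B_{l+1},\quad\ldots,\quad
[b_{N-1},b_N]\subset B_N,$$
each in unit time. The speed is bounded. For each of the $N$ values of $l$, the
position at a given time is $p$ or has the form $(1-t)\xi+t\eta$ in a chart,
with $\xi,\eta$ independent of bounded densities. One of the two coefficients is
at least $1/2$. Conditioning on the other point, we see that the density of the
position is bounded uniformly in $t$.

Join $q$ to $b_N$ in the same way, reverse this second path, concatenate and
rescale time.
\end{proof}

The next lemma is the main estimate. Its constants depend on $L$.

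\begin{lemma}\label{lift}
An admissible path $\gamma$ almost surely avoids $Z_n$, and so has $d_t^n$ lifts
$\tilde\gamma$ by $f^n$. For $\varphi\in W^{1,2}_*$, they satisfy
$$\E\Big(d_t^{-n}\sum_{\tilde\gamma}
|\varphi(\tilde\gamma(1))-\varphi(\tilde\gamma(0))|^2\Big)
\leq c\|\varphi\|_*^2\,r_n^2.$$
\end{lemma}
\begin{proof}
If $\gamma$ meets a given ball of small radius $\rho$, it spends time at least
$\rho/L$ in the concentric ball of radius $2\rho$. The expected time spent there
is $O(\rho^{2k})$, so this event has probability $O(\rho^{2k-1})$. The first
assertion follows, since $Z_n$ has zero $(2k-1)$-dimensional Hausdorff measure.

Let $D$ denote the sum over the lifts. On $X\setminus Z_n$ put
$H:=\sum_g|\d(\varphi\circ g)|^2$, where $g$ runs over the local inverse branches
of $f^n$. For $\varphi$ smooth, the Cauchy-Schwarz inequality gives
$D\leq L^2\int_0^1H(\gamma(t))\,\d t$. If $K\subset X\setminus Z_n$ is compact,
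Fubini's theorem and a holomorphic change of variables yield
$$\E\big({\bf 1}_{\{\gamma\subset K\}}D\big)\leq L^3\int_KH\,\omega^k
=c\int_{f^{-n}(K)}i\partial\varphi\wedge\dbar\varphi\wedge f^{n*}(\omega^{k-1}).$$
This extends to $\varphi\in W^{1,2}$ by Fatou's lemma, on approximating $\varphi$
by smooth functions in $W^{1,2}$ and almost everywhere. Indeed,
$f^{n*}(\omega^{k-1})$ is bounded on $f^{-n}(K)$, and the ends of the lifts almost
surely avoid any given set of volume zero. Let $K$ increase to $X\setminus Z_n$
and use (\ref{energy}).
\end{proof}

\section{Construction of the equilibrium measure}

This section is devoted to the proof of the following result.

\begin{theorem}\label{tree}
The measures $d_t^{-n}f^{n*}(\omega^k)$ converge to an invariant probability
measure $\mu$ which vanishes on pluripolar sets. There are random points
$x,x_0,x_1,\ldots$ of $X$ such that
\begin{enumerate}
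\item[\rm(a)] $x$ has law $\mu$ and $x_n\to x$ almost surely; each $x_n$ has a
density with respect to $\omega^k$, which is bounded for $n=0$;
\item[\rm(b)] $\sum_{m\geq n}\|\varphi(x_{m+1})-\varphi(x_m)\|_2
\leq c\|\varphi\|_*\,r_n$ for $\varphi\in W^{1,2}_*$ and $n\geq0$;
\item[\rm(c)] $x_n$ and $f^n(x)$ are independent for each $n\geq0$.
\end{enumerate}
\end{theorem}

Fix a small closed ball in $X\setminus Z_1$ and let $g_1,\ldots,g_{d_t}$ be the
inverse branches of $f$ near it. Choose $a$ uniformly in this ball. (Starting
away from the critical values is a device from \cite{Guedj}.) The points $a$ and
$g_j(a)$ have bounded densities, so there is an admissible path $\gamma_j$ from
$a$ to $g_j(a)$. Put $T:=(\gamma_1,\ldots,\gamma_{d_t})$. Almost surely these paths
avoid all the $Z_n$.

Let $w=(w_1,w_2,\ldots)$ be a word, independent of $T$, whose letters are
independent and uniform in $\{1,\ldots,d_t\}$. Write $sw:=(w_2,w_3,\ldots)$.
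Define $x_n=x_n(T,w)$ by $x_0:=a$ and the rule
\begin{center}
{\it $x_{n+1}$ is the end of the lift of $\gamma_{w_{n+1}}$ by $f^n$ which starts
at $x_n$.}
\end{center}
The lifts of $\gamma_j$ match $f^{-n}(a)$ bijectively with $f^{-n}(g_j(a))$, and
the latter sets partition $f^{-n-1}(a)$. By induction, for fixed $T$ the point
$x_n$ depends only on $w_1,\ldots,w_n$ and is uniformly distributed on
$f^{-n}(a)$. In particular $x_n$ has a density. We also have
\begin{equation}\label{shift}
f(x_{n+1}(T,w))=x_n(T,sw).
\end{equation}
For $n=0$ both sides equal $a$. The general case follows by induction, because
$f$ sends a lift by $f^n$ to a lift of the same path by $f^{n-1}$.

\medskip\noindent
{\bf Proof of (a) and (b).}
Given $T$ and $w_{n+1}=j$, the points $x_n,x_{n+1}$ are the ends of a uniformly
chosen lift of $\gamma_j$. Lemma \ref{lift} therefore says that
$$\|\varphi(x_{n+1})-\varphi(x_n)\|_2\leq c\|\varphi\|_*\,r_n.$$
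Summing with Lemma \ref{mass} gives (b). It follows that $\varphi(x_n)$ has
almost surely a finite limit. Taking for $\varphi$ the coordinates of a smooth
embedding of $X$ in a Euclidean space, we see that $x_n$ converges almost surely
to a point $x=x(T,w)$. We define $\mu$ as the law of $x$. For $Y$ and $u$ as in
Lemma \ref{polar}, we have $u(x)\leq\lim u(x_n)<\infty$ almost surely, so
$\mu(Y)=0$. \hfill$\square$

\begin{lemma}\label{indep}
The point $x$ is independent of $T$, and $d_t^{-n}f^{n*}(\omega^k)\to\mu$.
\end{lemma}
\begin{proof}
Let $\varphi$ be smooth and let $\varphi_n(y)$ be its average over $f^{-n}(y)$.
Then $\varphi_n(a)=\E(\varphi(x_n)\,|\,T)$. If $\xi:=\E(\varphi(x)\,|\,T)$, (b)
gives $\|\varphi_n(a)-\xi\|_2\leq c\|\varphi\|_*r_n$.

Take $z$ of law $\omega^k$, independent of $a$, and join $a$ to $z$ by an
admissible path. Its lifts match $f^{-n}(a)$ with $f^{-n}(z)$, so Lemma
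\ref{lift} gives $\|\varphi_n(z)-\varphi_n(a)\|_2\leq c\|\varphi\|_*r_n$. Thus
$\xi$ is the limit both of $\varphi_n(a)$ and of $\varphi_n(z)$. Being a function
of each of two independent variables, it is constant, equal to
$\langle\mu,\varphi\rangle$. This proves the first assertion. The second follows
from
\begin{equation}\label{speed}
|\langle d_t^{-n}f^{n*}(\omega^k)-\mu,\varphi\rangle|
=|\E(\varphi_n(z)-\xi)|\leq c\|\varphi\|_*\,r_n.
\end{equation}
\end{proof}

\noindent
{\bf End of the proof of Theorem \ref{tree}.}
The pair $(T,s^nw)$ has the same law as $(T,w)$. So $y_n:=x(T,s^nw)$ has law
$\mu$ and is independent of $T$. Since $\mu(I)=0$, we can pass to the limit in
(\ref{shift}) and get $f(y_n)=y_{n+1}$ almost surely. Hence $\mu$ is invariant and
$f^n(x)=y_n$. Finally, $(T,y_n)$ is independent of $(w_1,\ldots,w_n)$. So $y_n$ is
independent of $(T,w_1,\ldots,w_n)$, which determines $x_n$. This is (c).
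\hfill$\square$

\medskip
The last lemma serves only to check that our observables include those of
\cite{DS}.

\begin{lemma}\label{wpc}
The measure $\mu$ is WPC. Hence every function in $W^{1,2}_{**}$ is continuous at
$\mu$-almost every point.
\end{lemma}
\begin{proof}
By (a) and (b), the linear forms $\ell_n(\varphi):=\E\varphi(x_n)$ converge,
uniformly on bounded subsets of $W^{1,2}_*$, to a form which agrees with $\mu$ on
smooth functions. It suffices to show that each $\ell_n$ is bounded and
continuous. Let $\lambda$ be the sum of $\omega^k$ and the law of $x_n$, so that
$\ell_n$ is a bounded form on $\Ltwo(\lambda)$. Poincar\'e's inequality and (b)
give $\|\varphi\|_{\Ltwo(\lambda)}\leq c\|\varphi\|_*$. A sequence converging to
$\varphi$ in $W^{1,2}_*$ is therefore bounded in $\Ltwo(\lambda)$. Its only weak
cluster value there is $\varphi$, because $\lambda\geq\omega^k$ and the two
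measures have the same null sets. So $\ell_n$ is continuous.
\end{proof}

\section{Decay of correlations and central limit theorem}

We can now conclude. The statement of the introduction is obtained by applying
the next theorem to $\varphi-m(\varphi)$, using
$\delta_n\leq c_\epsilon(d_{k-1}+\epsilon)^n$, and the corollary to $\varphi$.

\begin{theorem}\label{mixing}
There is a constant $A>0$ with the following property. Let $\varphi\in W^{1,2}_*$
be continuous at $\mu$-almost every point, for instance $\varphi\in W^{1,2}_{**}$.
Then $\varphi\in\Ltwo(\mu)$ and, for all $\psi\in\Ltwo(\mu)$ and $n\geq0$,
$$|\langle\mu,(\psi\circ f^n)\varphi\rangle-\langle\mu,\psi\rangle
\langle\mu,\varphi\rangle|\leq
A\|\psi\|_{\Ltwo(\mu)}\|\varphi\|_*\,\delta_n^{1/2}d_t^{-n/2}.$$
\end{theorem}
\begin{proof}
We use the three properties in Theorem \ref{tree}. By (a),
$\varphi(x_n)\to\varphi(x)$ almost surely, so (b) gives
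$$\|\varphi(x)-\varphi(x_n)\|_2\leq A\|\varphi\|_*\,r_n.$$
As $\varphi(x_0)$ is square integrable, so are $\varphi(x)$ and $\varphi(x_n)$.
Subtracting its mean from $\psi$ does not increase its norm, so assume
$\langle\mu,\psi\rangle=0$. Then $\E[\psi(f^n(x))\varphi(x_n)]=0$ by (c), and
$$\langle\mu,(\psi\circ f^n)\varphi\rangle
=\E\big[\psi(f^n(x))\,(\varphi(x)-\varphi(x_n))\big].$$
The Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\begin{corollary}\label{clt}
Let $\varphi$ be as in Theorem \ref{mixing}, with $\langle\mu,\varphi\rangle=0$.
Unless $\varphi$ is a coboundary $h\circ f-h$ with $h\in\Ltwo(\mu)$, it satisfies
the CLT.
\end{corollary}
\begin{proof}
By Theorem \ref{mixing}, an invariant function $\psi\in\Ltwo(\mu)$ of mean zero is
orthogonal to all smooth functions. So $\mu$ is ergodic. Taking the supremum
over the unit ball of $\Ltwo(\mu)$ in the same theorem, we get
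$\|\Lambda^n\varphi\|_{\Ltwo(\mu)}\leq A\|\varphi\|_*r_n$. Hence Theorem
\ref{gordin} applies.
\end{proof}

\begin{remark}\rm
{\bf (a)} Theorem \ref{tree}(b), applied to the coordinates of an embedding,
gives $\|\dist(x,x_n)\|_2\leq c\,r_n$. If $\varphi$ is H\"older of exponent
$\alpha\in(0,1]$, Jensen's inequality yields
$\|\varphi(x)-\varphi(x_n)\|_2\leq c\|\varphi\|_{{\cal C}^\alpha}r_n^\alpha$. The two
proofs above then give mixing at the rate $r_n^\alpha$ and the CLT, without
interpolation. Compare \cite[Theorem 1.2]{Vu}.

{\bf (b)} The equidistribution statement \cite[Theorem 5.1]{DS} also follows. Let
$\nu_n$ be probability measures which vanish on proper analytic sets. Suppose
that $|\langle\nu_n,u\rangle|\leq\alpha_n\|u\|_*$ for all bounded $u\in W^{1,2}_*$
continuous off a proper analytic set, and that $\alpha_nr_n\to0$. Fix $\varphi$
smooth and put $u_n:=\varphi_n-\langle\mu,\varphi\rangle$, with $\varphi_n$ as in
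Lemma \ref{indep}. This function is bounded and is smooth off $Z_n$, where the
Cauchy-Schwarz inequality gives
$$i\partial u_n\wedge\dbar u_n\leq c\|\varphi\|_\Lip^2\,d_t^{-n}(f^n)_*\omega.$$
In a chart, almost every real line parallel to an axis misses $Z_n$, so
$u_n\in W^{1,2}$. Since (\ref{speed}) bounds $m(u_n)$, we get $\|u_n\|_*=O(r_n)$.
Therefore $\langle d_t^{-n}f^{n*}(\nu_n)-\mu,\varphi\rangle
=\langle\nu_n,u_n\rangle$ tends to $0$.
\end{remark}

\small
\begin{thebibliography}{99}

\bibitem{Demailly} J.-P. Demailly, {\it Complex analytic and differential
geometry}, online book, Institut Fourier, Grenoble.

\bibitem{DemaillyPaun} J.-P. Demailly and M. P\u aun, Numerical characterization
of the K\"ahler cone of a compact K\"ahler manifold, {\it Ann. of Math.}
{\bf 159} (2004), 1247--1274.

\bibitem{DS} T.-C. Dinh and N. Sibony, Decay of correlations and the central limit
theorem for meromorphic maps, {\it Comm. Pure Appl. Math.} {\bf 59} (2006),
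754--768. Statement numbers refer to the version of October 2004,
arXiv:math/0410008.

\bibitem{DSvalues} T.-C. Dinh and N. Sibony, Distribution des valeurs de
transformations m\'eromorphes et applications, {\it Comment. Math. Helv.}
{\bf 81} (2006), 221--258.

\bibitem{DSsurvey} T.-C. Dinh and N. Sibony, Dynamics in several complex variables:
endomorphisms of projective spaces and polynomial-like mappings, in {\it
Holomorphic dynamical systems}, Lecture Notes in Math. {\bf 1998}, Springer,
2010, 165--294.

\bibitem{Dupont} C. Dupont, Bernoulli coding map and almost sure invariance
principle for endomorphisms of $\mathbb P^k$, {\it Probab. Theory Related Fields}
{\bf 146} (2010), 337--359. arXiv:0712.0521.

\bibitem{Dupont2} C. Dupont, Large entropy measures for endomorphisms of
$\mathbb{CP}^k$, {\it Israel J. Math.} {\bf 192} (2012), 505--533. arXiv:0911.4675.

\bibitem{Fuglede} B. Fuglede, Extremal length and functional completion,
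{\it Acta Math.} {\bf 98} (1957), 171--219.

\bibitem{Gordin} M. I. Gordin, The central limit theorem for stationary processes,
{\it Soviet Math. Dokl.} {\bf 10} (1969), 1174--1176.

\bibitem{Guedj} V. Guedj, Ergodic properties of rational mappings with large
topological degree, {\it Ann. of Math.} {\bf 161} (2005), 1589--1607.

\bibitem{Ibragimov} I. A. Ibragimov, Some limit theorems for stationary processes,
{\it Theory Probab. Appl.} {\bf 7} (1962), 349--382.

\bibitem{Liverani} C. Liverani, Central limit theorem for deterministic systems, in
{\it International Conference on Dynamical Systems (Montevideo, 1995)}, Pitman
Res. Notes Math. Ser. {\bf 362}, Longman, 1996, 56--75.

\bibitem{Przytycki} F. Przytycki, Riemann map and holomorphic dynamics,
{\it Invent. Math.} {\bf 85} (1986), 439--455.

\bibitem{PUZ} F. Przytycki, M. Urba\'nski and A. Zdunik, Harmonic, Gibbs and
Hausdorff measures on repellers for holomorphic maps, I, {\it Ann. of Math.}
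{\bf 130} (1989), 1--40.

\bibitem{Semmes} S. Semmes, Finding curves on general spaces through quantitative
topology, with applications to Sobolev and Poincar\'e inequalities,
{\it Selecta Math.} {\bf 2} (1996), 155--295.

\bibitem{Vu} D.-V. Vu, Equilibrium measures of meromorphic self-maps on non-K\"ahler
manifolds, {\it Trans. Amer. Math. Soc.} {\bf 373} (2020), 2229--2250.
arXiv:1901.04775.

\end{thebibliography}

\end{document}
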